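\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ana}{\mathscr A}
\newcommand{\Pol}{\mathscr P}
\newcommand{\Weyl}{\mathscr W}
\newcommand{\GL}{\mathrm{GL}(N,\CC)}
\newcommand{\slN}{\mathfrak{sl}_N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\RE}{Re}

\title{Rigidity of Wick Rotations in Deformation Quantization}
\author{Claude}
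\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase space reduction of the Wick star product on $\CC^{1+n}$ in signature $s$ yields Fr\'echet algebras of analytic functions on $\CC\PP^n$, on the hyperbolic disc $\DD^n$ and on related manifolds. Schmitt and Sch\"otz showed that Wick rotation identifies these algebras for fixed $n$ and $\hbar$. We classify them up to isomorphism and up to $^*$-isomorphism, for all dimensions, signatures and admissible values of $\hbar$. Every unital homomorphism between two of them that is not scalar-valued is a homeomorphic isomorphism. It is composed of Wick rotations, a projective transformation and possibly a duality that replaces $1/\hbar$ by $-1/\hbar-n-1$. The proof rests on a sharp lower bound for the star product, which reverses the known continuity estimate and also excludes zero divisors.
\end{abstract}

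\tableofcontents

\section{Introduction}

Deformation quantization \cite{bffls} describes a quantum system by a non-commutative product on the functions on the classical phase space. If this \emph{star product} is a formal power series in Planck's constant $\hbar$, then it is well understood when two quantizations of a symplectic manifold are equivalent \cite{bcg}. Much less is known once $\hbar$ is a number. The observable algebra is then a completion of some algebra of polynomials, and an isomorphism has no apparent reason to respect these polynomials, a filtration or a symmetry.

A family of examples in which this question can be posed concretely arises by reduction from $\CC^{1+n}$. The convergence of the reduced product was studied for $\CC\PP^n$ in \cite{bbew} and for $\DD^n$ in \cite{bw,krsw}. Schmitt and Sch\"otz \cite{ss} treated all the manifolds $M_n^{(s)}$ obtained in signature $s\in\{1,\dots,1+n\}$, where $M_n^{(1)}=\DD^n$ and $M_n^{(1+n)}=\CC\PP^n$. For every
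\[
\hbar\in\Omega:=\CC\setminus\big(\{0\}\cup\{1/k\mid k\in\NN\}\big)
\]
they construct a Fr\'echet algebra $\Ana_\hbar(M_n^{(s)})$ of functions that extend holomorphically to a complexification $\hat M$. For real $\hbar$, complex conjugation is a $^*$-involution. Their Main Theorem~IV says that Wick rotation gives isomorphisms between these algebras for fixed $n$ and $\hbar$. They also show that the algebras of $\CC\PP^1$ and $\DD^1$ are not $^*$-isomorphic if $\hbar<-1$.

Schmitt \cite{schmitt} constructed such products and Wick rotations for all semisimple coadjoint orbits. The $^*$-representations of the polynomial algebra of $\CC\PP^n$ were determined in \cite{ss2}. Kraus, Roth, Schlei{\ss}inger and Waldmann \cite{krsw2} classified the algebras that the disc induces on hyperbolic Riemann surfaces, up to maps that are isomorphisms for all $\hbar$ at once. We are not aware of a result that describes the isomorphisms for a fixed $\hbar$, or that decides whether $\Ana_\hbar(M_n^{(s)})$ determines $\hbar$.

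In this article we settle both questions for the whole family of \cite{ss}. The following is proven in Theorem~\ref{thm:hom}:

\begin{maintheorem}
Let $\hbar,\hbar'\in\Omega$ and let $\Psi\colon\Ana_\hbar(M_n^{(s)})\to\Ana_{\hbar'}(M_{n'}^{(s')})$ be a unital homomorphism of complex algebras, not assumed to be continuous. If $\hbar=-1/(1+n)$, assume that $\Psi$ is not scalar-valued. Then $\Psi$ is an isomorphism of Fr\'echet algebras, composed of Wick rotations, a projective transformation and possibly the duality $\Theta$ of Proposition~\ref{prop:dual}. Such a $\Psi$ exists if and only if
\begin{equation}\label{eq:cond}
n'=n\qquad\text{and}\qquad \hbar'=\hbar\ \text{ or }\ \frac1\hbar+\frac1{\hbar'}=-(1+n).
\end{equation}
\end{maintheorem}

This rigidity is an effect of the completion. For $n=1$ the polynomial subalgebras are primitive quotients of the enveloping algebra of $\mathfrak{sl}_2$, whose isomorphisms were studied by Dixmier \cite{dixmier}, and their automorphism groups are infinite-dimensional.

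Once all isomorphisms are known, one can read off in Theorem~\ref{thm:star} which of them respect the involutions:

\begin{maintheorem}
For $\hbar,\hbar'\in\Omega\cap\RR$, the algebras $\Ana_\hbar(M_n^{(s)})$ and $\Ana_{\hbar'}(M_{n'}^{(s')})$ are $^*$-isomorphic if and only if \eqref{eq:cond} holds and $s'\in\{s,1+n-s\}$.
\end{maintheorem}

So the $^*$-algebras of $\CC\PP^n$ and $\DD^n$ differ in every dimension and for all values of $\hbar$. On the other hand, $\DD^n$ and the complement of its closure in $\CC\PP^n$ have the same $^*$-algebra.

Both results follow from a converse to the continuity of the star product \cite[Main Theorem~II]{ss}. Realize $\hat M$ as a set of matrices, and let $\|f\|_R$ be the maximum of $|f|$ on the matrices of norm at most $R$. Then Theorem~\ref{thm:lower} gives:

\begin{maintheorem}
For every $\vartheta\in{]0,1[}$ and all sufficiently large $R$,
\[
\|g\|_{2\vartheta R}^2\le C\,\|g\star g\|_R\qquad\text{and}\qquad \|g\|_{\vartheta R}\le C_{f,R}\,\|f\star g\|_R
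\]
hold for all $f,g\in\Ana_\hbar(M_n^{(s)})$ with $f\neq0$. The first estimate fails for $\vartheta=1$.
\end{maintheorem}

To prove this we regard the elements of the algebra as differential operators of infinite order in the sense of \cite{skk}. These have no principal symbol, so cancellations in a product are hard to exclude. Aoki's calculus \cite{aoki} describes the product of symbols of exponential form, but our symbols have zeros. We use the method of sliding paraboloids from the theory of elliptic equations \cite{cc,savin} to find a point near which both factors behave like exponentials. The other coadjoint orbits of \cite{schmitt} are not treated here.

The article is organized as follows. Sections~\ref{sec:notation} and~\ref{sec:geometry} fix the notation and recall what is needed from \cite{ss}. Section~\ref{sec:algebra} constructs the isomorphisms that occur in the classification. The lower bounds are derived in Section~\ref{sec:lower} and applied to homomorphisms in Section~\ref{sec:rigid}. Appendix~\ref{sec:app} contains the underlying local estimate.

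\section{Notation and Conventions}\label{sec:notation}

We fix $n\in\NN$ and $\hbar\in\Omega$ and write $N:=1+n$ and $\mu:=1/\hbar\in\CC\setminus\NN_0$. Coordinates on $\CC^N$ are numbered from $0$ to $n$, and $E_0,\dots,E_n$ are the unit multiindices. The product $z\cdot y=\sum_iz_iy_i$ is bilinear. Vectors carry the Euclidean norm and matrices the operator norm, and $X^\dagger$ is the adjoint of $X$.

The falling factorials $(\mu)_j:=\mu(\mu-1)\cdots(\mu-j+1)$ do not vanish, and $|\mu-j|/(j+1)\to1$. So for every $\kappa>0$ there is a constant $c_\kappa$ with
\begin{equation}\label{eq:fall}
c_\kappa^{-1}(1+\kappa)^{-j}j!\le|(\mu)_j|\le c_\kappa(1+\kappa)^jj!\qquad(j\in\NN_0).
\end{equation}

Closed balls in $\CC^n\times\CC^n$ are denoted by $B_t(p)$, with $B_t:=B_t(0)$, and $d:=4n$ is their real dimension. If $u$ is subharmonic with $u\le U$ on $B_t(p)$, and if $B_{t'}(q)\subseteq B_t(p)$, then the mean value inequality gives
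\begin{equation}\label{eq:mean}
\max_{B_{t'}(q)}u\ge U-(t/t')^d\big(U-u(p)\big).
\end{equation}

For $h>0$ and entire functions $a,b$ of $(x,\xi)\in\CC^n\times\CC^n$ we put
\[
a\,\#_h\,b:=\sum_{\gamma\in\NN_0^n}\frac{h^{|\gamma|}}{\gamma!}\,\partial_\xi^\gamma a\;\partial_x^\gamma b .
\]
This converges absolutely at $(x,\xi)$ whenever $a(x,\cdot\,)$ is of exponential type.

\section{Geometric Background}\label{sec:geometry}

Let $\nu$ be the diagonal matrix with $s$ entries $1$ followed by $N-s$ entries $-1$. Then $M_n^{(s)}=\{[\zeta]\in\CC\PP^n\mid\zeta^\dagger\nu\zeta>0\}$. We embed this manifold by $[\zeta]\mapsto\zeta\zeta^\dagger\nu/(\zeta^\dagger\nu\zeta)$ into the closed complex submanifold
\[
\hat M:=\{\Pi=zy^T\mid z,y\in\CC^N,\ z\cdot y=1\}\subseteq\CC^{N\times N}
\]
of idempotents of rank one. The complexification used in \cite{ss} is identified with $\hat M$ by $[(\xi,\eta)]\mapsto\xi(\nu\eta)^T$. So for every $s$ the underlying space of $\Ana_\hbar(M_n^{(s)})$ is the space of holomorphic functions on $\hat M$. Its topology is given by the seminorms
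\[
\|f\|_R:=\max\{|f(\Pi)|\mid \Pi\in\hat M,\ \|\Pi\|\le R\},\qquad R\ge1,
\]
and complex conjugation on $M_n^{(s)}$ becomes $f^*(\Pi)=\overline{f(\nu\Pi^\dagger\nu)}$.

For $P,Q\in\NN_0^N$ with $|P|=|Q|$ let $e_{P,Q}(zy^T):=z^Py^Q$, and let $\Pol$ be the span of these monomials. They are the reduced monomials of \cite{ss} multiplied by $\prod_i\nu_i^{Q_i}$. This factor removes all signs from the product formula, so that the results we need read as follows:

\begin{theorem}[{\cite[Prop.~5.22, Thm.~5.26, Prop.~6.11]{ss}}]\label{thm:ss}
The star product is the continuous associative product determined by
\begin{equation}\label{eq:prod}
e_{P,Q}\star e_{P',Q'}=\sum_{T\le Q,\,T\le P'}\frac{(\mu)_{|Q+P'-T|}}{(\mu)_{|Q|}(\mu)_{|P'|}}\,T!\binom QT\binom{P'}T\,e_{P+P'-T,\,Q+Q'-T}.
\end{equation}
For real $\hbar$, the map $f\mapsto f^*$ is a $^*$-involution. Every holomorphic $f$ on $\hat M$ has a unique expansion $f=\sum f_{P,Q}\,e_{P,Q}$ in the monomials with $P_0Q_0=0$, and the norms $\sum|f_{P,Q}|\,r^{|P|}$, $r\ge1$, are finite and define the topology.
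\end{theorem}

We write $\Ana=\Ana_{n,\hbar}$ for this algebra. In the present description only the involution depends on $s$.

For $A\in\GL$ define $\Phi_A(f)(\Pi):=f(A^{-1}\Pi A)$. The Wick rotation of \cite{ss} is $\Phi_A$ for a diagonal matrix $A$ with $A^2=\nu$. The seminorms $\|\cdot\|_R$ are invariant under $\Phi_U$ for unitary $U$.

Finally, we will use the dense chart
\[
\Pi(x,\eta):=(1,x)\,(1-x\cdot\eta,\eta)^T,\qquad x,\eta\in\CC^n,
\]
in which $\|\Pi(x,\eta)\|\le(1+|x|^2)(1+|\eta|)$. Every $\Pi\in\hat M$ is unitarily conjugate to some $\Pi(0,\eta)$, and then $\|\Pi\|^2=1+|\eta|^2$.

\section{Algebraic Point of View}\label{sec:algebra}

\subsection{Polynomial Functions}

Let $\Weyl$ be the algebra of differential operators on $\CC^N$ spanned by the $z^P\partial^Q$ with $|P|=|Q|$. It has the central element $\mathcal E=\sum_iz_i\partial_i$. The following description of $\Pol$ is well known, compare \cite{bbew,ss2}.

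\begin{lemma}\label{lem:weyl}
The linear map $\pi\colon\Weyl\to\Pol$, $z^P\partial^Q\mapsto(\mu)_{|P|}e_{P,Q}$, is a surjective unital homomorphism with kernel $\Weyl(\mathcal E-\mu)$, and
\begin{equation}\label{eq:berezin}
\pi(D)(zy^T)=D_w\,(w\cdot y)^\mu\big|_{w=z}.
\end{equation}
Every $\Phi_A$ is an automorphism of $\Ana$.
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, multiplicativity is the Leibniz rule, and \eqref{eq:berezin} is clear on monomials. The map $\pi$ is the linear bijection $z^P\partial^Q\mapsto(\mu)_{|P|}z^Py^Q$ followed by restriction to $\{z\cdot y=1\}$. This bijection sends $z^P\partial^Q(\mathcal E-\mu)$ to $(\mu)_{|P|+1}(z\cdot y-1)z^Py^Q$, which identifies the kernel. By \eqref{eq:berezin}, $\Phi_A$ corresponds to a linear change of variables in $\Weyl$. It is therefore multiplicative on the dense subalgebra $\Pol$.
\end{proof}

We call the functions $\ell_X(\Pi):=\tr(X\Pi)$ with $X\in\CC^{N\times N}$ \emph{linear}. They include the constants, and by \eqref{eq:prod} and induction on the degree they generate $\Pol$. Put $J_X:=-\mu\ell_X$ and $L_{ij}:=\mu\Pi_{ij}=\pi(z_i\partial_j)$. Then \eqref{eq:prod} gives
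\begin{equation}\label{eq:lin}
\ell_X\star\ell_Y=(1-\hbar)\,\ell_X\ell_Y+\hbar\,\ell_{YX}.
\end{equation}
So $X\mapsto J_X$ is an injective homomorphism of Lie algebras, and $\Phi_A(J_X)=J_{AXA^{-1}}$. Using $\Pi^2=\Pi$ and $\tr\Pi=1$ we also get
\begin{equation}\label{eq:quad}
\sum_jL_{ij}\star L_{jl}=(\mu+n)L_{il}\qquad\text{and}\qquad\sum_jL_{ji}\star L_{lj}=(\mu-1)L_{li}+\mu\delta_{il}.
\end{equation}
If $X_a$ and $X^a$ are bases of $\slN=\slN(\CC)$ that are dual for the trace form, then the first identity implies
\begin{equation}\label{eq:cas}
\sum_aJ_{X_a}\star J_{X^a}=\mu(\mu+n)-\frac{\mu^2}N=\frac nN\,\mu(\mu+N).
\end{equation}

\subsection{Analytic Functions}

The right-hand side of \eqref{eq:cas} does not change if $\mu$ is replaced by $\mu^\vee:=-N-\mu$. On $\Pol$ this symmetry comes from the familiar Fourier automorphism of the Weyl algebra. We check that it extends to the completion.

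\begin{proposition}\label{prop:dual}
Assume $\mu^\vee\notin\NN_0$ and put $\hbar^\vee:=1/\mu^\vee$. Then there is an isomorphism of Fr\'echet algebras $\Theta\colon\Ana_{n,\hbar}\to\Ana_{n,\hbar^\vee}$ with $\Theta(J_X)=J_{-X^T}$ for all $X\in\slN$.
\end{proposition}

\begin{proof}
The substitution $z_i\mapsto\partial_i$, $\partial_i\mapsto-z_i$ defines an involutive automorphism $\mathcal F$ of $\Weyl$ with $\mathcal F(\mathcal E-\mu)=-(\mathcal E-\mu^\vee)$. By Lemma~\ref{lem:weyl} it descends to an isomorphism $\Theta$ of the polynomial algebras, which acts on the $J_X$ as stated. For $k=|P|$ one finds
\[
\Theta(e_{P,Q})=\frac{(-1)^k}{(\mu)_k}\sum_{T\le P,\,T\le Q}T!\binom PT\binom QT(\mu^\vee)_{k-|T|}\,e_{Q-T,P-T}.
\]
We have $T!\,(k-|T|)!\le k!$ and $\|e_{Q-T,P-T}\|_R\le R^k$. So \eqref{eq:fall} with $\kappa=1$ yields $\|\Theta(e_{P,Q})\|_R\le C(16R)^k$. By Theorem~\ref{thm:ss}, $\Theta$ extends continuously to $\Ana_{n,\hbar}$. The same argument applies to its inverse.
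\end{proof}

In the same way, $D\mapsto\mathcal F(D)1$ induces a continuous character of $\Ana$ if $\mu=-N$. Conversely, a character vanishes on $J_X$ for all $X\in\slN=[\slN,\slN]$, so \eqref{eq:cas} shows that there is none if $\mu\neq-N$. This explains the exceptional value of $\hbar$ in Main Theorem~I.

\section{Lower Bounds for the Star Product}\label{sec:lower}

\subsection{Symbols}

\begin{definition}
For $f\in\Ana$ write $f(\Pi(x,\eta))=\sum_jf_j(x,\eta)$ with $f_j$ homogeneous of degree $j$ in $\eta$. The \emph{symbol} of $f$ is $\sigma_f(x,\xi):=\sum_jf_j(x,\xi)/(\mu)_j$.
\end{definition}

By the Cauchy estimates and \eqref{eq:fall}, $\sigma_f$ is entire and
\begin{equation}\label{eq:symb}
|\sigma_f(x,\xi)|\le c_\kappa\,\|f\|_{(1+|x|^2)(1+t)}\;e^{(1+\kappa)|\xi|/t}\qquad\text{for all }\kappa,t>0 .
\end{equation}
Clearly $\sigma_f=0$ only if $f=0$.

\begin{lemma}\label{lem:comp}
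For all $f,g\in\Ana$ we have $\sigma_{f\star g}=\sigma_f\,\#_1\,\sigma_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:symb} and the Cauchy estimates, the value of either side at a fixed point is continuous in $(f,g)$. So it suffices to treat polynomials.

Identify a holomorphic germ $u$ on $\CC^n$ with the homogeneous germ $z_0^\mu u(z_1/z_0,\dots,z_n/z_0)$. Then $D\in\Weyl$ acts on $u$ as a differential operator $\sum_\gamma c_\gamma(x)\partial_x^\gamma$. For $y=(1-x\cdot\eta,\eta)$, the germ $(z\cdot y)^\mu$ corresponds to $w\mapsto(1+(w-x)\cdot\eta)^\mu$. So \eqref{eq:berezin} gives
\[
\pi(D)(\Pi(x,\eta))=\sum_\gamma c_\gamma(x)\,(\mu)_{|\gamma|}\,\eta^\gamma .
\]
Hence $\sigma_{\pi(D)}=\sum_\gamma c_\gamma(x)\xi^\gamma$ is the usual total symbol, and such symbols compose by $\#_1$.
\end{proof}

For $r>0$ we define the unitarily invariant seminorm
\[
[f]_r:=\max\big\{\,|\sigma_{\Phi_U(f)}(0,\xi)|\,e^{-|\xi|/r}\;\big|\;U\in\mathrm U(N),\ \xi\in\CC^n\big\}.
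\]
The maximum exists by \eqref{eq:symb}. It will be important that these seminorms can be compared with the original ones almost without loss in the radius:

\begin{lemma}\label{lem:norms}
For every $\kappa\in{]0,1]}$ there is $C_\kappa\ge e$ such that, for all $f\in\Ana$, $r\ge C_\kappa$, $|x|\le\kappa$ and $\xi\in\CC^n$,
\begin{align}
\|f\|_r&\le C_\kappa\,[f]_{(1+\kappa)r},\label{eq:n1}\\
|\sigma_f(x,\xi)|&\le C_\kappa\,\|f\|_r\;e^{(1+\kappa)^2|\xi|/r},\label{eq:n2}\\
|\sigma_f(x,\xi)|&\le C_\kappa\,[f]_r\;e^{(1+\kappa)^3|\xi|/r}.\label{eq:n3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:n1} it suffices, by unitary invariance, to bound $f(\Pi(0,\eta))$ for $|\eta|\le r$. For $j\ge1$, the Cauchy estimate for $t\mapsto\sigma_f(0,t\eta)$ on the circle $|t|=(1+\kappa)j$ gives
\[
|f_j(0,\eta)|\le[f]_{(1+\kappa)r}\,|(\mu)_j|\,(e/j)^j(1+\kappa)^{-j}.
\]
This is summable in $j$ by \eqref{eq:fall} with $\kappa/2$ and Stirling's formula.

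For $r\ge8/\kappa$, estimate \eqref{eq:n2} is \eqref{eq:symb} with $\kappa/2$ in place of $\kappa$ and $t=r/(1+\kappa)-1$. Applying \eqref{eq:n2} and \eqref{eq:n1} with $r/(1+\kappa)$ and enlarging $C_\kappa$ gives \eqref{eq:n3}.
\end{proof}

\subsection{Reverse Estimates}

For $m\ge1$ we call an entire function $a$ on $\CC^n\times\CC^n$ \emph{$m$-admissible} if
\[
\max_{B_{1/4}}|a|\ge1\qquad\text{and}\qquad|a(x,\xi)|\le e^{m(1+|\xi|)}\quad\text{for all }|x|\le1,\ \xi\in\CC^n .
\]
The crucial fact, proven in Appendix~\ref{sec:app}, is that the composition of two such functions cannot be too small:

\begin{proposition}\label{prop:key}
There are constants $K\ge1$ and $\delta>0$, depending only on $n$, with the following property. If $a$ and $b$ are $m$-admissible and $0<hm\le\delta$, then $|(a\,\#_h\,b)(x,\xi)|\ge e^{-Km}$ at some point with $|x|,|\xi|\le1$.
\end{proposition}

We apply this in a small neighbourhood of a point where $[g]_r$ is attained.

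\begin{theorem}\label{thm:lower}
For every $\vartheta\in{]0,1[}$ there are $C,R_0\ge1$ such that the following holds for all $R\ge R_0$:
\begin{enumerate}
\item[i.)] $\|g\|_{2\vartheta R}^2\le C\,\|g\star g\|_R$ for all $g\in\Ana$.
\item[ii.)] For every compact set $\mathcal K\subseteq\Ana\setminus\{0\}$ there is $C'$, depending on $\mathcal K$ and $R$, with
\[
\|g\|_{\vartheta R}\le C'\min\big\{\|f\star g\|_R,\|g\star f\|_R\big\}\qquad\text{for all }f\in\mathcal K,\ g\in\Ana.
\]
\end{enumerate}
For $\vartheta=1$, the first estimate is false for every choice of $C$ and $R$.
\end{theorem}

\begin{proof}
Choose $\kappa\in{]0,1]}$ with $\vartheta(1+\kappa)^4+9K\kappa\le1$. Put $r:=2\vartheta(1+\kappa)R$ for i.) and $r:=\vartheta(1+\kappa)R$ for ii.). Choose $R_0$ so large that $\vartheta R\ge C_\kappa$ and $\log C_\kappa+8\kappa\le\delta\kappa^2r$ in both cases.

Let $g\ne0$. We may assume that $\mathcal K$ is unitarily invariant. After applying some $\Phi_U$ we may then assume that $|\sigma_g(0,\xi_0)|=[g]_r\,e^{|\xi_0|/r}$ for some $\xi_0$. For a number $\rho_0\ge r$ to be fixed below, let
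\[
\rho:=|\xi_0|+\rho_0,\qquad h:=\frac1{\kappa^2\rho},\qquad m:=\log C_\kappa+\frac{8\kappa\rho}r,\qquad \tilde\sigma_F(x,\xi):=\sigma_F(\kappa x,\xi_0+\kappa\rho\xi).
\]
Then $hm\le\delta$, and Lemma~\ref{lem:comp} becomes $\tilde\sigma_{F\star G}=\tilde\sigma_F\,\#_h\,\tilde\sigma_G$. The function $b:=\tilde\sigma_g/\sigma_g(0,\xi_0)$ is $m$-admissible, by $b(0)=1$, \eqref{eq:n3} and $(1+\kappa)^3\le1+7\kappa\le8$. Moreover, \eqref{eq:n2} shows that
\begin{equation}\label{eq:up}
|\tilde\sigma_F(x,\xi)|\le C_\kappa\|F\|_R\;e^{(1+\kappa)^3\rho/R}\qquad\text{for }F\in\Ana\text{ and }|x|,|\xi|\le1 .
\end{equation}

For i.) take $\rho_0=r$. Proposition~\ref{prop:key} with $a=b$ and \eqref{eq:up} give
\[
[g]_r^2\le e^2C_\kappa^{1+K}\,\|g\star g\|_R\,\exp\Big(\big(2\vartheta(1+\kappa)^4+8K\kappa-2\big)\frac\rho r\Big).
\]
The exponent is not positive, so \eqref{eq:n1} proves i.).

For ii.) we first show that $a:=e^{\kappa\rho/r}\tilde\sigma_f$ is $m$-admissible for all $f\in\mathcal K$ once $\rho_0$ is large, independently of $g$. Put $\epsilon:=(\kappa/12)^d\kappa/(8r)$. By \eqref{eq:symb} and compactness there is $c\ge0$ such that all $f\in\mathcal K$ satisfy
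\[
\max_{B_1}\log|\sigma_f|\ge-c\qquad\text{and}\qquad\log|\sigma_f(x,\xi)|\le c+\epsilon|\xi|\quad\text{for }|x|\le4 .
\]
Take $\rho_0:=\max\{r,c/(2\epsilon)\}$. The second inequality then gives the required upper bound for $a$. Next, $u(x,\xi):=\log|\sigma_f(x,\rho\xi)|$ is at least $-c$ at some $p\in B_1$, and at most $c+4\epsilon\rho$ on $B_3(p)$. By \eqref{eq:mean}, its maximum on the ball of radius $\kappa/4$ around $(0,\xi_0/\rho)$ is at least
\[
-(12/\kappa)^d(2c+4\epsilon\rho)\ge-\kappa\rho/r .
\]
This says that $\max_{B_{1/4}}|a|\ge1$. Now Proposition~\ref{prop:key} and \eqref{eq:up} yield
\[
[g]_r\le e^{\rho_0/r}C_\kappa^{1+K}\,\|f\star g\|_R\,\exp\Big(\big(\vartheta(1+\kappa)^4+8K\kappa+\kappa-1\big)\frac\rho r\Big),
\]
and the same for $g\star f$. Again the exponent is not positive, and \eqref{eq:n1} proves ii.).

Finally, let $g_k:=\Pi_{01}^k=e_{kE_0,kE_1}$. Then $g_k\star g_k=(\mu)_{2k}(\mu)_k^{-2}\,\Pi_{01}^{2k}$, so \eqref{eq:fall} shows that $\|g_k\star g_k\|_R^{1/2k}\to2\|\Pi_{01}\|_R$. The normal form $\Pi(0,\eta)$ gives
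\[
2|\Pi_{01}|\le\|2\Pi-1\|=\|\Pi\|+\sqrt{\|\Pi\|^2-1}\qquad\text{and}\qquad\|\Pi_{01}\|_{2R}\ge\sqrt{4R^2-1}.
\]
Since $R+\sqrt{R^2-1}<\sqrt{4R^2-1}$, the quotient $\|g_k\|_{2R}^2/\|g_k\star g_k\|_R$ is unbounded.
\end{proof}

Part ii.) immediately yields:

\begin{corollary}\label{cor:domain}
The algebra $\Ana$ has no zero divisors, and $f\star\Ana$ and $\Ana\star f$ are closed for every $f\in\Ana$.
\end{corollary}

Part i.) allows us to recognize the linear functions from the Fr\'echet algebra alone:

\begin{proposition}\label{prop:linear}
An element $f\in\Ana$ is linear if and only if for every $R$ there is $C_R$ such that $\|f^{\star k}\|_R\le(C_Rk)^k$ for all $k\in\NN$.
\end{proposition}

\begin{proof}
The function $\ell_X$ is $\hbar$ times the image under $\pi$ of the vector field $z\mapsto Xz$. So \eqref{eq:berezin} gives
\[
\ell_X^{\star k}(\Pi)=\hbar^k\,\partial_t^k\big|_{t=0}\big(\tr(e^{tX}\Pi)\big)^\mu .
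\]
For $\|\Pi\|\le R$ and $t$ in a small disc depending on $R$ and $X$, we have $|\tr(e^{tX}\Pi)-1|\le1/2$. The Cauchy estimates then give the bound.

Conversely, assume the bound and iterate Theorem~\ref{thm:lower}~i.) with $\vartheta=3/4$ and $R=R_0$:
\[
\|f\|_{(3/2)^jR}\le C\,\big\|f^{\star2^j}\big\|_R^{1/2^j}\le C\,C_R\,2^j\qquad(j\in\NN).
\]
Hence $|f(\Pi)|\le C''\|\Pi\|^\gamma$ with $\gamma=\log2/\log(3/2)<2$. The function
\[
F(z,y):=(z\cdot y)^2f\big(zy^T/(z\cdot y)\big)
\]
is holomorphic for $z\cdot y\ne0$ and bounded by $C''|z\cdot y|^{2-\gamma}(|z||y|)^\gamma$. It therefore extends to an entire function that vanishes on $\{z\cdot y=0\}$. By homogeneity, $F$ is a polynomial of bidegree $(2,2)$. It is divisible by the irreducible polynomial $z\cdot y$, and the quotient is a bilinear form $y\cdot Xz$. So $f=\ell_X$.
\end{proof}

\section{Rigidity of the Wick Rotation}\label{sec:rigid}

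\subsection{Automatic Continuity}

The next proof combines two classical ideas: the gliding hump behind the stability lemma of automatic continuity theory, see \cite{dales}, and the resolvent argument of the Gelfand--Mazur theorem.

\begin{proposition}\label{prop:auto}
Let $\mathscr B$ be a Fr\'echet space with a continuous associative product and a unit. Every unital homomorphism $\Psi\colon\mathscr B\to\Ana$ that is not scalar-valued is continuous.
\end{proposition}

\begin{proof}
Let $a_j\to0$ in $\mathscr B$ and $\Psi(a_j)\to b$. By the closed graph theorem we have to show that $b=0$. We use Theorem~\ref{thm:lower}~ii.) with $\vartheta=1/2$.

We claim that $b\in f\star\Ana$ whenever $f=\Psi(c)\neq0$. Otherwise, by Corollary~\ref{cor:domain}, there is $R\ge R_0$ with $\inf_w\|b-f\star w\|_R>0$. Define continuous seminorms by
\[
q_k(g):=\inf_{w\in\Ana}\big\|g-f^{\star(k+1)}\star w\big\|_{2R}.
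\]
Theorem~\ref{thm:lower}~ii.), applied to $f^{\star k}\ne0$, shows that $q_k(f^{\star k}\star b)>0$. Let $p_1\le p_2\le\dots$ be seminorms that define the topology of $\mathscr B$. Taking $d_k=ta_j$ with first $t$ and then $j$ large, we find recursively $d_k\in\mathscr B$ with
\[
p_k(c^id_k)\le2^{-k}\quad(0\le i\le k)\qquad\text{and}\qquad q_k\big(\Psi(c^kd_k)\big)\ge k+\sum_{i<k}\|\Psi(c^id_i)\|_{2R}.
\]
Then $a:=\sum_{i\ge1}c^id_i$ converges, and $a-\sum_{i\le k}c^id_i\in c^{k+1}\mathscr B$ for every $k$. Hence $\|\Psi(a)\|_{2R}\ge q_k(\Psi(a))\ge k$ for all $k$. This contradiction proves the claim.

Now fix a non-constant $f$ in the image of $\Psi$. For every $t\in\CC$ the claim provides a unique $w(t)\in\Ana$ with $(f-t)\star w(t)=b$. The closure of $\{(f-t)/(1+|t|)\mid t\in\CC\}$ is compact and does not contain $0$. So for every $R\ge R_0$ there is $C'$ with
\begin{equation}\label{eq:res}
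(1+|t|)\,\|g\|_R\le C'\,\|(f-t)\star g\|_{2R}\qquad\text{for all }t\in\CC,\ g\in\Ana .
\end{equation}
In particular, $w$ is bounded and $w(t)\to0$ as $t\to\infty$. The identity
\[
(f-t)\star\big(w(t')-w(t)\big)=(t'-t)\,w(t')
\]
and \eqref{eq:res} show first that $w$ is continuous, and then that its difference quotients at $t$ are Cauchy as $t'\to t$. So $w$ is entire. Liouville's theorem gives $w=0$, hence $b=0$.
\end{proof}

\subsection{Homomorphisms}

From now on, objects belonging to a second algebra $\Ana_{n',\hbar'}$ carry a prime. We first exclude homomorphisms into higher dimensions.

\begin{lemma}\label{lem:dim}
Let $\psi$ be a non-trivial representation of $\slN$ on $\CC^{N'}$ such that
\begin{equation}\label{eq:cone}
\sum_a\big(y\cdot\psi(X_a)z\big)\big(y\cdot\psi(X^a)z\big)=0\qquad\text{whenever }z\cdot y=0 .
\end{equation}
Then $N'=N$.
\end{lemma}

\begin{proof}
As $\psi$ is injective, $N'\ge N$. Let $v_1,\dots,v_{N'}$ be a basis of weight vectors with weights $\omega_i$, and let $v_i^*$ be the dual basis. Choose for the $X_a$ an orthonormal basis of the real diagonal matrices in $\slN$, together with the matrix units $Y_\beta$ belonging to the roots $\beta$. For $i\ne j$, inserting $z=v_i+v_j$ and $y=v_i^*-v_j^*$ in \eqref{eq:cone} gives
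\[
|\omega_i-\omega_j|^2=2\,\big(v_i^*\cdot\psi(Y_\beta)v_j\big)\big(v_j^*\cdot\psi(Y_{-\beta})v_i\big)\qquad\text{with }\beta=\omega_i-\omega_j,
\]
where the right-hand side is $0$ if $\beta$ is not a root. So distinct weights differ by a root.

Suppose that the weight space of $\omega_i$ has dimension at least $2$, and pick $j$ with $\omega_j\ne\omega_i$. We could then choose $v_i$ in the kernel of $v_j^*\cdot\psi(Y_{-\beta})$, contradicting the above identity. So the $\omega_i$ are $N'$ points of an $n$-dimensional Euclidean space with mutual distances $\sqrt2$. This forces $N'\le n+1$.
\end{proof}

We are now in a position to prove Main Theorem~I.

\begin{theorem}\label{thm:hom}
Let $\Psi\colon\Ana_{n,\hbar}\to\Ana_{n',\hbar'}$ be a unital homomorphism that is not scalar-valued. Then $n'=n$, and there is $A\in\GL$ such that
\[
\mu'=\mu\ \text{ and }\ \Psi=\Phi_A,\qquad\text{or}\qquad\mu'=\mu^\vee\ \text{ and }\ \Psi=\Phi_A\circ\Theta .
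\]
Conversely, all these maps are isomorphisms of Fr\'echet algebras.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lem:weyl} and Proposition~\ref{prop:dual}.

By Proposition~\ref{prop:auto}, $\Psi$ is continuous. It therefore preserves the growth condition of Proposition~\ref{prop:linear} and maps linear functions to linear functions. So $\Psi(J_X)=J'_{\psi(X)}$ for $X\in\slN$, where $\psi$ is a representation of $\slN$ on $\CC^{N'}$. These $J_X$ generate a dense unital subalgebra. Hence $\psi$ determines $\Psi$, and $\psi\ne0$.

Apply $\Psi$ to \eqref{eq:cas}. By \eqref{eq:lin} and $\hbar'\neq1$, the pointwise expression $\sum_a\ell_{\psi(X_a)}\ell_{\psi(X^a)}$ is a linear function on $\hat M'$. If $z\cdot y=0$ and $z\cdot y_0=1$, then the line $t\mapsto z(y_0+ty)^T$ lies in $\hat M'$. The coefficient of $t^2$ along this line is the left-hand side of \eqref{eq:cone}, which thus vanishes. By Lemma~\ref{lem:dim}, $N'=N$ and $\psi$ is an automorphism of $\slN$.

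Let $N=2$. Then \eqref{eq:cas} gives $\mu(\mu+2)=\mu'(\mu'+2)$, that is, $\mu'\in\{\mu,\mu^\vee\}$. All automorphisms of $\mathfrak{sl}_2$ are inner, so $\Psi$ has the stated form.

Let $N\ge3$. After composing with some $\Phi_A$ we may assume that $\psi(X)=X$ or $\psi(X)=-X^T$. We apply $\Psi$ to the first identity in \eqref{eq:quad} with $i\neq l$.

In the first case, $\Psi(L_{ij})=L'_{ij}+c\,\delta_{ij}$ with $Nc=\mu-\mu'$. We get $\mu'+n+2c=\mu+n$, so $(N-2)c=0$. Hence $\mu'=\mu$ and $\Psi$ is the identity.

In the second case, $\Psi(L_{ij})=-L'_{ji}+c\,\delta_{ij}$ with $Nc=\mu+\mu'$. The second identity in \eqref{eq:quad} now gives $\mu'-1-2c=-(\mu+n)$, so $(N-2)(c+1)=0$. Hence $\mu'=\mu^\vee$ and $\Psi=\Theta$.
\end{proof}

\subsection{Involutions}

\begin{theorem}\label{thm:star}
Let $\hbar$ and $\hbar'$ be real. An isomorphism $\Phi_A$ or $\Phi_A\circ\Theta$ from $\Ana_\hbar(M_n^{(s)})$ to $\Ana_{\hbar'}(M_n^{(s')})$ is a $^*$-isomorphism if and only if $A^\dagger\nu'A$ is a real multiple of $\nu$. Such a matrix $A\in\GL$ exists if and only if $s'\in\{s,N-s\}$.
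\end{theorem}

\begin{proof}
It suffices to test compatibility with the involutions on the generators $J_X$ with $X\in\slN$, for which $J_X^*=J_{\nu X^\dagger\nu}$. The maps $X\mapsto-X^T$ and $X\mapsto\nu X^\dagger\nu$ commute, so $\Theta$ is a $^*$-isomorphism if both sides carry the signature $s$. The map $\Phi_A$ is a $^*$-isomorphism if and only if
\[
A\nu X^\dagger\nu A^{-1}=\nu'(AXA^{-1})^\dagger\nu'\qquad\text{for all }X\in\slN .
\]
This says that $A^\dagger\nu'A\nu$ commutes with $\slN$, that is, $A^\dagger\nu'A=c\nu$. The number $c$ is real and non-zero because both matrices are Hermitian and invertible. By Sylvester's law of inertia, a solution with $c>0$ exists exactly if $s'=s$, and one with $c<0$ exactly if $s'=N-s$.
\end{proof}

Together with Theorem~\ref{thm:hom}, this proves Main Theorem~II.

\subsection{Applications}

The equation $\mu^\vee=\mu$ holds only for $\hbar=-2/N$, and $X\mapsto-X^T$ is an inner automorphism of $\slN$ only for $N=2$. So Theorem~\ref{thm:hom} gives:

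\begin{corollary}
If $\hbar\neq-1/(1+n)$, then every unital endomorphism of $\Ana_{n,\hbar}$ is an automorphism. The automorphism group of $\Ana_{n,\hbar}$ is $\mathrm{PGL}(1+n,\CC)$, unless $n\ge2$ and $\hbar=-2/(1+n)$. In that case it is the full automorphism group $\mathrm{PGL}(1+n,\CC)\rtimes\mathbb Z/2$ of $\mathfrak{sl}_{1+n}$.
\end{corollary}

To see the contrast with $\Pol$, let $X$ be an off-diagonal matrix unit and choose $H$ with $[H,X]=2X$. The commutator with $J_X^{\star k}$ is a locally nilpotent derivation of $\Pol$. Its exponential is an automorphism of $\Pol$ of the type considered in \cite{dixmier}, and maps $J_H$ to $J_H-2kJ_X^{\star k}$. For $k\ge2$ this function is not linear. So the automorphism does not extend to an endomorphism of $\Ana$, not even to a discontinuous one.

\appendix
\section{Composition of Symbols}\label{sec:app}

Here we prove Proposition~\ref{prop:key}. Fix $\epsilon\in{]0,1/8]}$ with $2(1-\epsilon)^d>(1+12\epsilon)^d$, and put
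\[
\Lambda:=2\epsilon^{-d-2}m,\qquad K:=8\epsilon^{-d-2}.
\]
Choose $\delta$, depending only on $n$, so small that $hm\le\delta$ implies
\begin{equation}\label{eq:small}
35h\Lambda\le\epsilon\qquad\text{and}\qquad e^9n^2h\Lambda\le1/3 .
\end{equation}

Let $a$ be $m$-admissible and $u:=\log|a|$. Where $a\ne0$, we write $\tau:=(\partial_xa,\partial_\xi a)/a\in\CC^{2n}$. The \emph{contact set} $\Gamma_a$ consists of all points $p$ that maximize $|a(p)|\,e^{-\Lambda|p-v|^2}$ on $B_1$ for some $v\in B_{1/4}$. It is compact. The volume bound in the next lemma is the Alexandrov--Bakelman--Pucci argument \cite{cc,savin}.

\begin{lemma}\label{lem:contact}
We have $\Gamma_a\subseteq B_{1/4+2\epsilon}$ and $\vol\Gamma_a\ge\vol B_{1/4}$. Every $p\in\Gamma_a$ satisfies $u(p)\ge-\Lambda$, $|\tau(p)|\le\Lambda$ and
\begin{equation}\label{eq:touch}
u(p+q)\le u(p)+\RE\big(\tau(p)\cdot q\big)+\Lambda|q|^2\qquad\text{whenever }p+q\in B_1 .
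\end{equation}
\end{lemma}

\begin{proof}
We have $u\le2m$ on $B_1$ and $u(p_0)\ge0$ for some $p_0\in B_{1/4}$. For $v\in B_{1/4}$, apply \eqref{eq:mean} to $B_\epsilon(v)\subseteq B_{3/4}(p_0)$. This gives a point of $B_\epsilon(v)$ where $u\ge2m-\Lambda\epsilon^2$. So a maximizer $p$ belonging to $v$ satisfies
\[
u(p)-\Lambda|p-v|^2\ge2m-2\Lambda\epsilon^2 .
\]
It follows that $|p-v|\le2\epsilon$ and $u(p)\ge-\Lambda$. In particular, $p$ is an interior point and $a(p)\neq0$. The first order condition reads $\tau(p)=2\Lambda\,\overline{(p-v)}$, which gives $|\tau(p)|\le\Lambda$ and \eqref{eq:touch}.

The map $V(p):=p-\nabla u(p)/(2\Lambda)$ is smooth where $a\neq0$ and maps $\Gamma_a$ onto $B_{1/4}$. On $\Gamma_a$, its derivative is symmetric and positive semidefinite by the second order condition. Its trace is $d$, because $u$ is harmonic where $a\ne0$. So its determinant lies in $[0,1]$, and the area formula gives $\vol B_{1/4}\le\vol\Gamma_a$.
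\end{proof}

\begin{lemma}\label{lem:lip}
For $p,p'\in\Gamma_a$ we have $|\tau(p')-\tau(p)|\le35\Lambda\,|p'-p|$.
\end{lemma}

\begin{proof}
Put $t:=|p'-p|$ and $\Delta:=\tau(p')-\tau(p)$. As $|\Delta|\le2\Lambda$, we may assume $t\le1/8$ and $\Delta\ne0$. The function
\[
\phi(w):=u(p'+w)-u(p')-\RE(\tau(p)\cdot w)
\]
is plurisubharmonic with $\phi(0)=0$. Consider the circle $w=4te^{i\varphi}\,\overline\Delta/|\Delta|$, on which $p'+w\in B_1$. By \eqref{eq:touch} at $p'$,
\[
\phi(w)\le4t|\Delta|\cos\varphi+16\Lambda t^2 .
\]
Using \eqref{eq:touch} at $p$ to bound $u(p'+w)$, and then at $p'$ to bound $u(p)$, we also get
\[
\phi(w)\le t|\Delta|+26\Lambda t^2 .
\]
Take the first bound where $\cos\varphi<0$ and the second one elsewhere. The mean value inequality gives $0\le(\frac12-\frac4\pi)\,t|\Delta|+26\Lambda t^2$. Since $\frac4\pi-\frac12>\frac34$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
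We first find a matching pair of contact points. Define maps on $\Gamma_a$ and $\Gamma_b$ by
\[
S_a(p):=p+h\Big(\frac{\partial_\xi a}{a}(p),\,0\Big)\qquad\text{and}\qquad S_b(p'):=p'+h\Big(0,\,\frac{\partial_xb}{b}(p')\Big).
\]
By Lemma~\ref{lem:lip} and \eqref{eq:small}, both maps multiply distances by at least $1-\epsilon$. So by Lemma~\ref{lem:contact}, both images have volume at least $(1-\epsilon)^d\vol B_{1/4}$. They lie in $B_{1/4+3\epsilon}$, whose volume is $(1+12\epsilon)^d\vol B_{1/4}$. By the choice of $\epsilon$ they intersect. This means that there are $p\in\Gamma_a$, $p'\in\Gamma_b$ and $x,\xi\in\CC^n$ with
\[
p=(x,\xi+h\beta),\qquad p'=(x+h\alpha,\xi),\qquad\text{where }\alpha=\frac{\partial_\xi a}a(p),\quad\beta=\frac{\partial_xb}b(p').
\]
Note that $|x|,|\xi|\le1/2$ and $|\alpha|,|\beta|\le\Lambda$. We evaluate $a\,\#_h\,b$ at $(x,\xi)$.

For entire functions $F,G$ on $\CC^n$, with $F$ of exponential type, put
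\[
\langle F,G\rangle:=\sum_\gamma\frac{h^{|\gamma|}}{\gamma!}\,\partial^\gamma F(0)\,\partial^\gamma G(0).
\]
Then
\[
\langle F,G\rangle=e^{-h\alpha\cdot\beta}\,\big\langle e^{-\alpha\cdot w}F(h\beta+w),\ e^{-\beta\cdot w}G(h\alpha+w)\big\rangle .
\]
Indeed, both sides are continuous in $G$ and equal $F(h\zeta)$ for $G(w)=e^{\zeta\cdot w}$, and these exponentials span a dense subspace. Consequently,
\begin{equation}\label{eq:shift}
(a\,\#_h\,b)(x,\xi)=a(p)\,b(p')\,e^{-h\alpha\cdot\beta}\,\langle\tilde a,\tilde b\rangle
\end{equation}
with
\[
\tilde a(w):=e^{-\alpha\cdot w}\,\frac{a(p+(0,w))}{a(p)}\qquad\text{and}\qquad\tilde b(w):=e^{-\beta\cdot w}\,\frac{b(p'+(w,0))}{b(p')} .
\]

By \eqref{eq:touch}, both $|\tilde a(w)|$ and $|\tilde b(w)|$ are at most $e^{\Lambda|w|^2}$ for $|w|\le1/2$. For $|w|\ge1/2$, admissibility and Lemma~\ref{lem:contact} give
\[
|\tilde a(w)|\le\exp\big(\Lambda|w|+m(2+|w|)+\Lambda\big)\le e^{4\Lambda|w|}.
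\]
The term of degree $0$ in $\langle\tilde a,\tilde b\rangle$ is $1$. For $j\geq1$ there are at most $n^j$ multiindices with $|\gamma|=j$, and $\gamma!\le j^j$. By the Cauchy estimates on polydiscs, their total contribution is bounded by
\[
\Big(\frac{n^2hj}{tt'}\Big)^j\,\max_{|w|\le t}|\tilde a(w)|\;\max_{|w|\le t'}|\tilde b(w)|\qquad\text{for any }t,t'>0 .
\]
Take $t=t'=\sqrt{j/\Lambda}$ if $j\le\Lambda/4$, and $t=2j/\Lambda$, $t'=1/2$ otherwise. In both cases $tt'=j/\Lambda$, and the product of the two maxima is at most $e^{9j}$. By \eqref{eq:small}, the contribution of degree $j$ is at most $(e^9n^2h\Lambda)^j\le3^{-j}$. Hence $|\langle\tilde a,\tilde b\rangle|\ge1/2$, and \eqref{eq:shift} yields
\[
|(a\,\#_h\,b)(x,\xi)|\ge\tfrac12\,e^{-2\Lambda-h\Lambda^2}\ge e^{-4\Lambda}=e^{-Km}.\qedhere
\]
\end{proof}

\end{document}
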